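\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[An output-polynomial algorithm for Whittaker modules]{An output-polynomial Kazhdan--Lusztig algorithm for Whittaker modules, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm for the composition multiplicities of standard Whittaker modules over a complex semisimple Lie algebra. It applies at every infinitesimal character, and its running time is polynomial in the rank and in the number of distinct composition factors. We then determine, for each classical series, how degenerate the nilpotent character can be if a single multiplicity is to be found in time polynomial in the rank alone. The problem is \#P-hard as soon as the character is allowed to vanish on two simple root spaces in type $A$, or on one in types $B$, $C$ and $D$. In the remaining cases it is polynomial.
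\end{abstract}
\tableofcontents

\section{Introduction}

Once the irreducible objects of a category of representations are classified, the next problem is to decompose its standard objects. For Whittaker modules, the standard objects $M(\lambda,\eta)$ and their irreducible quotients $L(\lambda,\eta)$ were constructed by McDowell \cite{McD}. They depend on a weight $\lambda$ and a character $\eta$ of a maximal nilpotent subalgebra. Romanov \cite{Rom} proved that at regular integral infinitesimal character the multiplicities $[M:L]$ are values of polynomials $Q_{ML}$ which can be computed recursively. In this paper we give a recursion at every infinitesimal character whose cost is optimal up to a polynomial. Our main result is the following.

\begin{theorem}\label{main}
(Proposition \ref{blocks}, Theorem \ref{algorithm}) Let $\mf g$ be a complex semisimple Lie algebra of rank $n$. Let $M$ be a standard Whittaker module, with arbitrary nilpotent and infinitesimal characters, which has $N$ distinct composition factors. These factors $L$, together with polynomials $Q_{ML}\in q\Z[q]\cup\{1\}$ such that $[M:L]=Q_{ML}(1)$, can be computed in $N^3n^{O(1)}$ bit operations, by a recursion indexed by the composition factors of $M$.
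\end{theorem}

Replacing $q$ by $-q$ gives the normalization of \cite{Rom}. The answer has $N$ entries, so the dependence on $N$ cannot be avoided. For a single multiplicity, however, one would like an algorithm which is polynomial in the rank alone. Our second theorem decides when one exists, assuming that \#P-hard problems cannot be solved in polynomial time. Call the number of simple root spaces on which $\eta$ vanishes the \emph{corank} of $\eta$.

\begin{theorem}\label{dichotomy}
(Corollary \ref{bounded}, Section \ref{dichotomyproof}) Fix one of the series $A,B,C,D$ and an integer $d\ge0$. Consider the problem of computing $[M:L]$ when $\eta$ has corank at most $d$.
\begin{enumerate}[label=(\roman*)]
\item If $d=0$, or if the series is $A$ and $d=1$, it can be solved in time polynomial in the rank.
\item In every other case it is \#P-hard under polynomial-time Turing reductions, even at regular integral infinitesimal character.
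\item It can always be solved in polynomial time if the infinitesimal character is integral and its stabilizer also has corank at most $d$.
\end{enumerate}
\end{theorem}

Geometrically, (ii) says that local intersection cohomology is already \#P-hard to compute for Schubert varieties in two-step flag varieties and in isotropic Grassmannians. Part (i) follows from the formula of Lascoux--Sch\"utzenberger \cite{LS} for ordinary Grassmannians.

The multiplicities were expressed through Kazhdan--Lusztig polynomials by Mili\v{c}i\'{c}--Soergel \cite{MS} in the integral case and by Backelin \cite{Bac} in general. Zhao \cite{Zhao} extended Romanov's algorithm to non-integral regular infinitesimal characters and deduced a character formula for all of them. Eberhardt--Romanov \cite{ER} proved a Jantzen conjecture for these modules. So the existence of the $Q_{ML}$ is known, and the new content of Theorem \ref{main} is the recursion and its cost. The existing procedures, like the algorithms for parabolic Kazhdan--Lusztig polynomials in \cite{SS,Lub}, reach a singular block through a regular one, which may be exponentially larger. For example, let $\mf g=\mf{sl}_{3k}$, let $\lambda$ be integral, and let both $\eta$ and the stabilizer of $\lambda$ correspond to the composition $(k,k,k)$. The block has at most $(k+1)^4$ irreducible objects, while the regular block has $(3k)!/k!^3$.

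The paper makes three contributions. The first is a product formula for Kazhdan--Lusztig duality on parabolic double cosets (Theorem \ref{product}), which allows us to work inside one interval of one block. For trivial parabolic subgroups it is Dyer's formula for $R$-polynomials \cite{Dyer}. It is modeled on the factorization of long intertwining operators and of quasi-$R$-matrices, and it uses Howlett's elements \cite{How}. The second is a closed formula for multiplicities in type $A$, valid inside any cluster cone (Theorem \ref{closed}). It rests on the theorem of Kang--Kashiwara--Kim--Oh \cite{KKKO}, in the spirit of Hernandez--Leclerc \cite{HL}. The third is the construction of clusters of $3\times r$ matrices which encode arbitrary planar graphs. Combined with polynomial interpolation, a method going back to Valiant \cite{Val}, it gives Theorem \ref{dichotomy}(ii). For comparison, Kostka numbers are \#P-complete to compute, with binary input by \cite{Nar} and with unary input by \cite{Margins}. We do not use those results.

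Section \ref{sblocks} reduces the problem to double cosets. Section \ref{sproduct} proves the product formula, and Section \ref{salgorithm} derives the algorithm. Section \ref{scones} contains the closed formula, and Section \ref{shard} completes the proof of Theorem \ref{dichotomy}. The facts about cluster algebras which we quote are collected in Appendix \ref{app}.

\section{Blocks of Whittaker modules}\label{sblocks}

Let $\Pi\subset\Sigma^+\subset\Sigma$ be the simple roots, positive roots and roots of $\mf g$. Let $\Theta\subset\Pi$ consist of the roots on whose root spaces $\eta$ is nonzero. We normalize standard modules as in \cite{Rom}. Thus $M(\lambda,0)$ is the Verma module of highest weight $\lambda-\rho$, and $M(\lambda,\eta)\simeq M(\mu,\eta)$ exactly when $\mu\in W_\Theta\lambda$.

Fix $\lambda$. Let $\Sigma_\lambda$ be its integral root system, with simple roots $\Pi_\lambda\subset\Sigma^+$ and Weyl group $W_\lambda$. Let $\nu$ be the dominant element of $W_\lambda\lambda$, and put
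\[
I=\Pi_\lambda\cap\Sigma_\Theta,\qquad J=\{\alpha\in\Pi_\lambda:\alpha^\vee(\nu)=0\}.
\]
Then $I$ is a basis of $\Sigma_\lambda\cap\Sigma_\Theta$, and $W_J$ is the stabilizer of $\nu$. For $C\in W_I\backslash W_\lambda/W_J$, let $w^C$ and $w_C$ be the longest and shortest elements of $C$. Write $C\le D$ if $w^C\le w^D$. The projection from $W_\lambda$ to the double cosets preserves order. Put $M_C=M(w^C\nu,\eta)$ and $L_C=L(w^C\nu,\eta)$.

Let $h_{x,y}=q^{\ell(y)-\ell(x)}P_{x,y}(q^{-2})$ be the Kazhdan--Lusztig polynomials of $W_\lambda$ \cite{KL}, and set $Q_{CD}=h_{w^C,w^D}$.

\begin{proposition}\label{blocks}
The $L_D$ are pairwise non-isomorphic. The composition factors of $M_C$ are the $L_D$ with $D\ge C$, and $[M_C:L_D]=Q_{CD}(1)$.
\end{proposition}
\begin{proof}
If $w\in W_\Theta$ carries a weight $\mu\in W_\lambda\nu$ into $W_\lambda\nu$, then $w\mu-\mu\in\Z\Theta$, so $w\in W_I$. This gives the first claim.

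Backelin's exact functor \cite{Bac} sends $M(\mu,0)$ to $M(\mu,\eta)$. It sends $L(\mu,0)$ to $L(\mu,\eta)$ if $\alpha^\vee(\mu)\notin\Z_{>0}$ for all $\alpha\in\Sigma_\Theta^+$, and to zero otherwise. The only weight in $D\nu$ with this property is $w^D\nu$. By the Kazhdan--Lusztig conjecture \cite{BB,BK,Soe}, we have $[M(x\nu,0):L(y\nu,0)]=h_{x,y}(1)$ when $y$ is longest in $yW_J$. This number is positive exactly when $x\le y$.
\end{proof}

In all statements about running time, the input consists of the Cartan matrix of $\Pi_\lambda$, the sets $I$ and $J$, and reduced words for coset representatives. For rational $\lambda$ these are obtained from $\lambda$ and $\Theta$ in polynomial time. Products, lengths, extreme coset representatives and Bruhat comparisons can all be computed in time polynomial in the rank by following descents.

\section{A product formula for duality}\label{sproduct}

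In this section and the next, $W$ is any Weyl group of rank at most $n$, with simple roots $\Pi$ and longest element $w_0$. For $K\subset\Pi$, the longest element of $W_K$ is $w_K$. We fix $I,J\subset\Pi$.

\subsection{The module of double cosets}

Let $\mc H$ be the Hecke algebra, with relations $(H_s+q)(H_s-q^{-1})=0$ and involution $\bar q=q^{-1}$, $\overline{H_w}=H_{w^{-1}}^{-1}$. Let $\mc H_{I,J}$ consist of the $h$ with $H_sh=q^{-1}h=hH_t$ for all simple reflections $s\in W_I$ and $t\in W_J$. It is stable under the involution and has the basis
\[
\delta_C=\sum_{w\in C}q^{\ell(w^C)-\ell(w)}H_w,\qquad C\in W_I\backslash W/W_J
\]
(compare \cite{Cur}). Define the matrix $R=R^{\Pi;I,J}$ by $\overline{\delta_D}=\sum_CR_{CD}\delta_C$. Then $R_{DD}=1$, and $R_{CD}=0$ unless $C\le D$. The Kazhdan--Lusztig basis element of $w^D$ is $\sum_CQ_{CD}\delta_C$. Since it is self-dual,
\begin{equation}\label{recursion}
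Q_{CD}-\overline{Q_{CD}}=\sum_{C<E\le D}R_{CE}\,\overline{Q_{ED}}.
\end{equation}
For $C<D$, the polynomial $Q_{CD}$ is the part of positive degree of the right side. So it remains to compute $R$ without enumerating the elements of the cosets.

The anti-involution $H_w\mapsto H_{w^{-1}}$ commutes with duality, so
\begin{equation}\label{transpose}
R^{\Pi;I,J}_{CD}=R^{\Pi;J,I}_{C^{-1}D^{-1}}.
\end{equation}
If $d\in W$ satisfies $d(I)\subset\Pi$, then $dC$ is a $(W_{d(I)},W_J)$-double coset, and we write $\delta_{dC}$ for the corresponding element of $\mc H_{d(I),J}$. Put $\kappa(D)=\ell(w^D)-\ell(w_D)-\ell(w_I)$.

\begin{lemma}\label{long}
For $d=w_0w_I$ we have $H_d^{-1}\delta_{dD}=q^{\kappa(D)}\overline{\delta_D}$.
\end{lemma}
\begin{proof}
We have $\overline{H_w}=H_{w_0}^{-1}H_{w_0w}$ and $\delta_{dD}=\sum_{w\in D}q^{\ell(w)-\ell(w_D)}H_{w_0w}$. Hence $H_{w_0}^{-1}\delta_{dD}=q^{\ell(w^D)-\ell(w_D)}\overline{\delta_D}$. Finally, $H_{w_0}=H_{w_{d(I)}}H_d$, and $H_{w_{d(I)}}^{-1}$ multiplies $\delta_{dD}$ by $q^{\ell(w_I)}$.
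\end{proof}

\subsection{Factors of corank one}

\begin{lemma}\label{chain}
One can construct $1=d_0,\dots,d_m=w_0w_I$, with $m\le\ell(w_0)$, and sets $K_i\subset\Pi$ with the following properties. Each $I_i=d_i(I)$ is contained in $\Pi$. The set $K_i$ is $I_{i-1}$ together with one more root. The element $d_{i-1}$ is shortest in $W_{K_i}d_{i-1}$, and $d_i=w_{K_i}w_{I_{i-1}}d_{i-1}$.
\end{lemma}
\begin{proof}
Suppose $d=d_{i-1}$ has been constructed, and let $I'=d(I)$. If some $\alpha\in\Pi\setminus I'$ has $d^{-1}\alpha>0$, take $K_i=I'\cup\{\alpha\}$. Then $d$ is shortest in $W_{K_i}d$. The element $w_{K_i}w_{I'}$ is nontrivial and maps $I'$ into $K_i$, so the length increases and $I_i\subset\Pi$.

Otherwise $d^{-1}w_{I'}$ sends every simple root $\alpha$ to a negative root. This is clear for $\alpha\in I'$. For $\alpha\notin I'$, the image differs by an element of $\Z I$ from $d^{-1}\alpha$, which is a negative root outside $\Sigma_I$. Hence $dw_I=w_{I'}d=w_0$.
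\end{proof}

Fix $i$, and write $d=d_{i-1}$, $I'=I_{i-1}$ and $K=K_i$. Given $D$, let $z$ be the shortest element of $W_KdD$, and let $J'=K\cap z(J)$. Then $\Sigma_K\cap z\Sigma_J=\Sigma_{J'}$. Every element of $W_KzW_J$ is uniquely a product $uzv$, where $u\in W_K$ and $v\in W_J$ is shortest in $W_{z^{-1}(J')}v$, and the lengths add \cite[\S2.1]{GP}. Therefore $dD=a_DzW_J$ for a unique $a_D\in W_{I'}\backslash W_K/W_{J'}$. Define a matrix $E_i$ by
\[
(E_i)_{CD}=\begin{cases}q^{\kappa(a_D)}R^{K;I',J'}_{a_Ca_D}&\text{if $C$ and $D$ give the same $z$},\\0&\text{otherwise}.\end{cases}
\]
Here $\kappa(a_D)$ is formed in $W_K$.

\begin{theorem}\label{product}
We have $R\cdot\operatorname{diag}(q^{\kappa(D)})=E_1E_2\cdots E_m$. For each $i$ and $z$, the map $a_D\mapsto D$ preserves order. In particular $(E_i)_{CD}=0$ unless $C\le D$.
\end{theorem}
\begin{proof}
Let $v_0$ be the longest of the elements $v$ above. The map
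\[
h\longmapsto hH_z\sum_vq^{\ell(v_0)-\ell(v)}H_v
\]
from the Hecke algebra of $W_K$ to $\mc H$ commutes with left multiplication. It sends $\delta_a$ to $\delta_{azW_J}$ for every $I''\subset K$ and $a\in W_{I''}\backslash W_K/W_{J'}$. Put $e=w_Kw_{I'}$. Applying this map to Lemma \ref{long} for $W_K$ gives
\[
H_e^{-1}\delta_{edD}=\sum_C(E_i)_{CD}\,\delta_{dC}.
\]
Since $H_{d_i}=H_eH_d$, we obtain
\begin{equation}\label{step}
H_{d_i}^{-1}\delta_{d_iD}=\sum_C(E_i)_{CD}\,H_{d_{i-1}}^{-1}\delta_{d_{i-1}C}.
\end{equation}
The formula follows by iterating (\ref{step}) and applying Lemma \ref{long} for $W$.

For the second claim, let $u\in W_K$ and $\beta\in\Sigma_K^+$ satisfy $s_\beta u<u$, so that $u^{-1}\beta<0$. The minimality of $d$ and $z$ gives $d^{-1}\beta>0$ and $z^{-1}u^{-1}\beta<0$. Hence $d^{-1}s_\beta uz<d^{-1}uz$. Such steps generate the Bruhat order of $W_K$, and passing to double cosets preserves order.
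\end{proof}

\section{A Kazhdan--Lusztig algorithm inside a block}\label{salgorithm}

We will apply Theorem \ref{product} twice, once on each side. The factors which remain have bounded corank on both sides, and we tabulate them in advance.

A set $\Lambda$ of double cosets is \emph{convex} if $C\le E\le D$ and $C,D\in\Lambda$ imply $E\in\Lambda$. The restriction to a convex set of a product of triangular matrices is the product of the restrictions.

Intervals and the sets $\{D:D\ge C\}$ can be listed by a search starting at $C$. From a coset $E$ already found, one tries the double cosets of $s_\beta w^E$ for all positive roots $\beta$, and keeps those in the set. Everything is reached, because a chain of reflections from $w^C$ to $w^D$ projects into $[C,D]$, and each step can be translated by $W_I\times W_J$ to start at a longest representative.

All Laurent polynomials below have bit size $n^{O(1)}$. Indeed, by (\ref{step}) the entries of $E_1\cdots E_i$ are coefficients of $H_{d_i}^{-1}\delta_{d_iD}$. Their exponents are $O(\ell(w_0))$ and their coefficients are at most $3^{\ell(w_0)}|W|$ in absolute value. The coefficients of $Q_{CD}$ are at most $2^{\ell(w_0)}$.

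\subsection{Bounded corank}

\begin{lemma}\label{count}
For fixed $c$, if $|\Pi\setminus I|\le c$ and $|\Pi\setminus J|\le c$, then $|W_I\backslash W/W_J|$ is bounded by a polynomial in $n$.
\end{lemma}
\begin{proof}
At most $c$ components of $\Pi$ contribute, and exceptional components have bounded size. So assume $W$ is irreducible and classical. Choose a dominant vector with stabilizer $W_J$. The standard coordinates of the vectors in its orbit take at most $2(c+2)$ values. The group $W_I$ contains a Young subgroup with at most $c+1$ blocks, whose orbits are determined by the multiplicity of each value in each block.
\end{proof}

\begin{lemma}\label{six}
Let $|\Pi\setminus J|=1$, let $z$ be shortest in $W_KzW_J$, and let $K_0$ be a connected component of $K$. Then $|K_0\setminus z(J)|\le6$.
\end{lemma}
\begin{proof}
Let $\varpi$ be the fundamental weight with stabilizer $W_J$. For $\alpha\in K$, the integer $\alpha^\vee(z\varpi)$ is nonnegative, and it vanishes only if $\alpha\in z(J)$. The sum of the $\alpha^\vee$ over $K_0$ is a coroot. Its value on $z\varpi$ is at most $6$, because no coefficient of a highest root exceeds $6$.
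\end{proof}

If $|K\setminus I|=1$ and $K_0$ is the component of $K$ not contained in $I$, then $R^{K;I,J}=R^{K_0;I\cap K_0,J\cap K_0}$. Indeed, the other components multiply every $\delta_C$ by the same self-dual element. Call a triple $(K,I,J)$ \emph{small} if $K\subset\Pi$ is connected, $|K\setminus I|\le1$ and $|K\setminus J|\le6$.

\begin{proposition}\label{table}
The matrices $R^{K;I,J}$ of all small triples can be computed in $n^{O(1)}$ bit operations.
\end{proposition}
\begin{proof}
There are polynomially many small triples, and their matrices have polynomial size by Lemma \ref{count}. We compute and store them in order of increasing $|K|$. If $I=K$ or $J=K$, the matrix is $(1)$. If $|K|=1$ and $I=J=\emptyset$, it is given by $\overline{H_s}=H_s+q-q^{-1}$. Assume that we are in neither case.

Suppose $|K\setminus J|\ge2$. Use (\ref{transpose}) and apply Theorem \ref{product} to $(K;J,I)$. The factors come from subsets of cardinality $|J|+1<|K|$. By Lemma \ref{six}, they reduce to small triples which have already been stored.

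Suppose $|K\setminus J|=1$. Then $J\ne\emptyset$. Remove one root from $J$ to obtain $J^\flat$, and compute $R^{K;I,J^\flat}$ as in the preceding paragraph. Each $\delta_D$ is the sum of $q^{\ell(w^D)-\ell(w^{D'})}\delta_{D'}$ over the $(W_I,W_{J^\flat})$-double cosets $D'\subset D$. Dualizing this sum gives $R^{K;I,J}$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{algorithm}
Let $\Lambda\subset W_I\backslash W/W_J$ be a convex set of cardinality $N$. The matrix $(Q_{CD})_{C,D\in\Lambda}$ can be computed in $N^3n^{O(1)}$ bit operations.
\end{theorem}
\begin{proof}
First build the table of Proposition \ref{table} and the chain of Lemma \ref{chain}. Fix $i$, and divide $\Lambda$ into classes according to the element $z$ in the definition of $E_i$. By Theorem \ref{product}, each class corresponds to a convex subset $\Lambda_z$ of $W_{I'}\backslash W_K/W_{J'}$.

To find $R^{K;I',J'}$ on $\Lambda_z$, use (\ref{transpose}) and apply Theorem \ref{product} to $(K;J',I')$. Since $|K\setminus I'|=1$, Lemma \ref{six} shows that the entries of the new factors can be read from the table. There are $O(n^2)$ factors. They are triangular, so we may restrict them to $\Lambda_z$ before multiplying. As $\sum_z|\Lambda_z|^3\le N^3$, we obtain $E_i$ on $\Lambda$ in $N^3n^{O(1)}$ operations.

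Multiplying the $O(n^2)$ restricted matrices $E_i$ gives $R$ on $\Lambda$. The recursion (\ref{recursion}) then gives $Q$ on $\Lambda$.
\end{proof}

Theorem \ref{main} follows from Proposition \ref{blocks} by taking $\Lambda=\{D:D\ge C\}$. For a single multiplicity it is enough to take $\Lambda=[C,D]$. Lemma \ref{count} gives the following consequence, which contains Theorem \ref{dichotomy}(iii).

\begin{corollary}\label{bounded}
If $I$ and $J$ have bounded corank in $\Pi_\lambda$, all multiplicities in the block can be computed in time polynomial in the rank.
\end{corollary}

\section{Multiplicities in cluster cones}\label{scones}

We now work in type $A$. A \emph{table} is a $c\times r$ matrix $A$ of nonnegative integers. Let $|A|$ be the sum of its entries. Its row and column sums determine Young subgroups $W_I,W_J\subset S_{|A|}$, with blocks $X_i$ and $Y_j$. The map $w\mapsto(|X_i\cap wY_j|)$ identifies double cosets with the tables having these sums. Put $m(A,B)=Q_{AB}(1)$.

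Let $x=(x_{ij})$ be a generic $c\times r$ matrix, and set
\[
y_{ij}=\frac{x_{i,j+1}\,x_{i+1,j}}{x_{ij}\,x_{i+1,j+1}}\qquad(i<c,\ j<r).
\]
The usual criterion for the Bruhat order says that $A\le B$ exactly when $x^B=x^Ay^\varepsilon$ with $\varepsilon\ge0$. Define polynomials $b_B$ by
\begin{equation}\label{basis}
x^A=\sum_{B\ge A}m(A,B)\,b_B.
\end{equation}
Then $b_B\in x^B\Z[y]$, and $x^B$ is its lexicographic leading term.

Let $z=(z_1,\dots,z_{cr})$ be a cluster of the structure described in Appendix \ref{app}, with the frozen variables included. By Theorem \ref{kkko}, we can write $z_k=x^{g_k}f_k$, where $f_k\in\Z[y]$ has constant term $1$. For $\gamma\in\Z^{cr}$, put $g(\gamma)=\sum\gamma_kg_k$ and $f^\gamma=\prod f_k^{\gamma_k}\in\Z[[y]]$. The same theorem gives $z^\gamma=b_{g(\gamma)}$ for $\gamma\ge0$. Let $\phi\in\Z^{cr}$ be the indicator vector of the frozen variables. We work in the ring $\mc A$ spanned by Laurent monomials in $x$ times elements of $\mathbb Q[[y]]$, and write $\CT$ for the constant term.

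\begin{lemma}\label{residue}
The map $g$ is an isomorphism of lattices, and $\CT(z^\gamma f^{-\phi})=\delta_{\gamma,0}$ for all $\gamma\in\Z^{cr}$.
\end{lemma}
\begin{proof}
The leading terms of the initial minors $D_{ij}$ are their diagonals, whose exponents form a basis. A mutation replaces $g_k$ by $-g_k$ plus an integer combination of the other $g_l$. This proves the first claim.

Let $\mc J=\det(\partial\log z_k/\partial\log x_{ij})$. For the initial cluster this determinant is triangular, and $\partial D_{ij}/\partial x_{ij}=D_{i-1,j-1}$. So, up to sign, $\mc J$ is $\prod x_{ij}$ divided by the product of the frozen variables, which is $f^{-\phi}$. A mutation only changes the sign of $\mc J$.

The rest is Jacobi's residue formula. A Jacobian determinant is a sum of derivatives of one of its arguments times cofactors. It therefore has zero constant term if one argument lies in $\mc A$ and the derivatives of the others do. If $\gamma_1\ne0$, say, then $\gamma_1z^\gamma\mc J$ is the Jacobian of $(z^\gamma,\log z_2,\dots,\log z_{cr})$. For $\gamma=0$ the claim is clear.
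\end{proof}

\begin{theorem}\label{closed}
Let $B=g(\gamma)$ and $x^B=x^Ay^\varepsilon$ with $\varepsilon\ge0$. Suppose that $g^{-1}(B')\ge0$ for every table $B'$ with $A\le B'\le B$. Then
\[
m(A,B)=[y^\varepsilon]\,f^{-\gamma-\phi}.
\]
\end{theorem}
\begin{proof}
Apply the functional $h\mapsto\CT(hz^{-\gamma}f^{-\phi})=\CT(hx^{-B}f^{-\gamma-\phi})$ to (\ref{basis}). The left side gives the stated coefficient. The functional kills $b_{B'}$ unless $B'\le B$. If $A\le B'\le B$, then $b_{B'}=z^{g^{-1}(B')}$, and the value is $\delta_{B',B}$ by Lemma \ref{residue}.
\end{proof}

For example, for $2\times2$ tables and the initial cluster, the formula reads $m(A,B)=[y^\varepsilon](1-y)^{-B_{22}-1}=\binom{A_{22}}{\varepsilon}$ when $A_{11}\ge A_{22}$.

\begin{corollary}\label{interpolation}
Suppose the entries of $g$ and $g^{-1}$ have absolute value at most $K$. For $\gamma_0\in\Z^{cr}$ and $\varepsilon\ge0$, the number $[y^\varepsilon]f^{\gamma_0}$ is obtained by interpolation from $|\varepsilon|+1$ values $m(A,B)$. Here $A$ and $B$ are $c\times r$ tables, and $|A|$ is polynomially bounded in $cr$, $K$, $|\varepsilon|$ and $\|\gamma_0\|_\infty$.
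\end{corollary}
\begin{proof}
Let $\mathbf1=(1,\dots,1)$. The function $t\mapsto[y^\varepsilon]f^{\gamma_0-t\mathbf1}$ is a polynomial of degree at most $|\varepsilon|$, and we need its value at $0$. Put $\gamma=t\mathbf1-\gamma_0-\phi$, $B=g(\gamma)$ and $x^A=x^By^{-\varepsilon}$. If $x^{B'}=x^By^{-\varepsilon'}$ with $0\le\varepsilon'\le\varepsilon$, then $\|g^{-1}(B')-\gamma\|_\infty\le4K|\varepsilon|$. So for integers $t>\|\gamma_0\|_\infty+1+4K|\varepsilon|$, the matrices $A,B$ are tables satisfying the hypothesis of Theorem \ref{closed}. The value of our polynomial at $t$ is then $m(A,B)$.
\end{proof}

\section{The complexity of a single multiplicity}\label{shard}

We show that $m(A,B)$ is \#P-hard for tables with three rows. We first construct clusters in which two independent families of noncrossing arcs can be prescribed. These families will be the two pages of a drawing of a planar graph.

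\subsection{A folded cluster}

Take variables $t_1,\dots,t_m$, $\xi_0,\dots,\xi_m$ and $\zeta_0,\dots,\zeta_m$. Call the terms of the sequence
\begin{equation}\label{slots}
\zeta_0/t_1,\quad\zeta_1/t_1,\quad\zeta_1/t_2,\quad\zeta_2/t_2,\quad\dots,\quad\zeta_m/t_m
\end{equation}
\emph{slots}. Let $\mc I$ be a family of intervals in $[1,m]$, any two of which are nested or disjoint. Let $\mc E$ be a family of pairs of slots which do not cross in the order (\ref{slots}); shared endpoints are allowed. Put
\[
F=\prod_{U\in\mc I}\Bigl(\sum_{i\in U}t_i(\xi_i-\xi_{i-1})\Bigr)\prod_{(u,v)\in\mc E}(u-v).
\]

\begin{proposition}\label{fold}
Given an oracle for $m(A,B)$ on tables with three rows, any coefficient of $F$ can be computed in polynomial time, using tables for which $|A|$ is polynomially bounded.
\end{proposition}
\begin{proof}
Let $r=4m+2$, and name the columns of a generic $3\times r$ matrix, in order,
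\[
\sbb_0,\sa_1,\sbb_1,\dots,\sa_m,\sbb_m,\qquad\scc_m,\sd_m,\scc_{m-1},\dots,\sd_1,\scc_0.
\]
We call these two lists the halves. Put $[j,k]=x_{1j}x_{2k}-x_{2j}x_{1k}$, and let $\Delta_l$ be the determinant of columns $l-1,l,l+1$.

\emph{First round of mutations.} The variables $x_{1l}$ with $1<l<r$ satisfy the hypothesis of Proposition \ref{polygon}, with $E_l=[l-1,l]$ and $p_{jk}=[j,k]$. Mutate to the triangulation of the polygon $\infty,1,\dots,r$ consisting of $(\infty,1,r)$ and the triangles
\[
(\sbb_{i-1},\scc_{i-1},\sd_i),\quad(\sbb_{i-1},\sa_i,\sd_i),\quad(\sa_i,\sbb_i,\sd_i),\quad(\sbb_i,\sd_i,\scc_i)\qquad(1\le i\le m).
\]
For a side $(l,l+1)$ within one half, let $k_l$ be the third vertex of its triangle. It lies in the other half. Put $P_l=[l,l+1]$. In the initial seed, the exchange ratio at $P_l$ for $2\le l\le r-2$ is
\[
\frac{x_{1l}}{x_{1,l+1}}\cdot\frac{P_{l+1}\Delta_l}{P_{l-1}\Delta_{l+1}}.
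\]
The first factor comes from the triangle $(l,l+1,\infty)$. By Proposition \ref{polygon}(iii), it has now been replaced by $[l,k_l]/[l+1,k_l]$.

\emph{Second round of mutations.} In each half, define $\theta_l$ by setting it equal to $1$ at the first column and putting $\theta_{l+1}=\theta_l\,[l+1,k_l]/[l,k_l]$. Consider the sides within that half other than the first and the last. Their variables $P_l$ span a path and satisfy the hypothesis of Proposition \ref{polygon} with $E_l=\theta_l\Delta_l$. No arrow joins the two paths, so they can be mutated independently. For an interval $U=[j+1,k]$ of interior columns of one half, put
\[
p_U=P_jP_k\sum_{l\in U}\sigma_l,\qquad\sigma_l=\frac{\theta_l\Delta_l}{P_{l-1}P_l}.
\]
Any family of such intervals which are pairwise nested or disjoint extends to triangulations of the two polygons. Hence there is a cluster $z$ in which all the corresponding $p_U$ are Laurent monomials.

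Let $\Omega$ be the product of the minors $[j,k]$ which belong to the cluster after the first round and lie on neither path. By Proposition \ref{polygon}(i), the denominator of $p_U$ involves only variables off the paths. By its formula, this denominator divides a product of distinct minors $[j,k]$. These minors are irreducible, so $\Omega p_U$ is a polynomial. Thus $\Psi=\prod_U(\Omega p_U)$ is both a polynomial and a Laurent monomial $z^{\gamma_0}$.

\emph{Sizes.} By Proposition \ref{polygon}(i), the entries of $g$ and $\gamma_0$ are polynomially bounded. They are computed by following $O(r)$ mutations. By parts (i) and (ii), applied to both rounds, each initial minor $D_{ij}$ is a Laurent polynomial in $z$ with polynomially bounded exponents. Its leading exponent is $g(\gamma)$ for one of these exponent vectors $\gamma$, since $g$ is injective. The leading term of $D_{ij}/D_{i-1,j-1}$ is $x_{ij}$, so $g^{-1}$ is polynomially bounded too. A monomial occurring in $\Psi$ has the form $x^{g(\gamma_0)}y^\varepsilon$, where each entry of $\varepsilon$ lies between $0$ and $\deg\Psi$. By Corollary \ref{interpolation}, we can compute any coefficient of $\Psi$ with the oracle.

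\emph{Specialization.} Substitute the columns
\[
\sa_i=(0,1,0),\qquad\sbb_i=(1,0,\xi_i),\qquad\scc_i=(0,1,\zeta_i),\qquad\sd_i=(t_i,1,0).
\]
Since $\Psi$ is homogeneous in each column, each coefficient of the specialization is a single coefficient of $\Psi$. Each $P_l$ and each factor of $\Omega$ becomes $\pm1$ or $\pm t_i$. We find $\theta=-t_i$ at $\sa_i$, and $\theta=1$ at all other columns. Expanding the determinants $\Delta_l$ gives
\begin{align*}
\sigma_{\sa_i}&=t_i(\xi_i-\xi_{i-1}),&\sigma_{\sbb_i}&=0,\\
\sigma_{\sd_i}&=\frac{\zeta_{i-1}}{t_i}-\frac{\zeta_i}{t_i},&\sigma_{\scc_i}&=\frac{\zeta_i}{t_i}-\frac{\zeta_i}{t_{i+1}}.
\end{align*}
So interval sums in the first half give the factors of $F$ indexed by $\mc I$. Interval sums in the second half telescope to differences of slots, and noncrossing pairs give nested or disjoint intervals. With these choices $\Psi$ specializes to $F$ times a known signed monomial in the $t_i$.
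\end{proof}

\subsection{Networks}

A \emph{network} is a row of sites indexed by $1,3,\dots,m-1$, each of which is a \emph{port} or a \emph{node}. A port $i$ has a left slot $L_i=\zeta_i/t_i$ and a right slot $R_i=\zeta_i/t_{i+1}$. A node $i$ has one slot $\zeta_i/t_i$ and a capacity $c_i\ge0$. The network also has a noncrossing perfect matching of its ports, whose pairs are called \emph{links}, and a noncrossing family $\mc E$ of pairs of these slots, called \emph{wires}.

Let $\mc I$ contain the intervals $[i+1,j]$ and $[i,j+1]$ for each link $i<j$. These intervals are pairwise nested or disjoint. The \emph{value} of the network is the coefficient in $F$ of
\[
\prod_{\text{ports}}\xi_i\zeta_i\prod_{\text{nodes}}(\zeta_i/t_i)^{c_i}.
\]
An \emph{orientation} directs each wire to one of its ends, so that each port receives one wire and each node $i$ receives $c_i$. Its sign is the product of the signs of the chosen terms in $\prod(u-v)$. The \emph{state} $s_i$ of a port is $0$ if it receives its wire at $L_i$, and $1$ otherwise.

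\begin{lemma}\label{value}
The value of a network is the signed sum over its orientations of $\prod_{\text{links }i<j}T_{s_is_j}$, where
\[
T=\begin{pmatrix}T_{00}&T_{01}\\T_{10}&T_{11}\end{pmatrix}=\begin{pmatrix}1&0\\-2&1\end{pmatrix}.
\]
\end{lemma}
\begin{proof}
Set $\xi_k=0$ unless $k$ is a port. The two factors of a link $i<j$ then involve only the $\xi_k$ with $i\le k\le j$. By induction on nesting, the links inside it use up the $\xi_k$ with $i<k<j$. So the link contributes the coefficient of $\xi_i\xi_j$ in
\[
(-t_{i+1}\xi_i+t_j\xi_j)\bigl((t_i-t_{i+1})\xi_i+(t_j-t_{j+1})\xi_j\bigr).
\]
This is $t_it_j+t_{i+1}t_{j+1}-2t_{i+1}t_j$. Extracting the required powers of the $\zeta_i$ from the wires gives the signed sum over orientations, with a factor $t_{i+s_i}^{-1}$ at each port. This factor must be cancelled by the link.
\end{proof}

We use three gadgets. In each case, $\pm$ denotes a sign independent of the states.

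\emph{Ring.} Given ports $i_1<\dots<i_k$, join $R_{i_l}$ to $L_{i_{l+1}}$ for $l<k$, and join $L_{i_1}$ to $R_{i_k}$. There are two orientations, and in each all ports have the same state $s$. They differ in every wire, so the sign is $\pm(-1)^{ks}$. We may route the last wire through a new node of capacity $1$ placed just before $i_1$. This multiplies the sign by $\pm(-1)^s$.

\emph{Inequality.} Given ports $i<j$, insert nodes $f$ and $e$ just before and just after $i$. Take the wires $fL_i$, $R_ie$, $eL_j$, $fR_j$ and $fe$. Let $\tau\in\{0,1\}$ record whether the last wire points to $e$. Then $e$ receives $1-s_i+s_j+\tau$ wires, and $e,f$ together receive three. With capacities $(c_e,c_f)=(1,2)$, there is one orientation if $s_i\ge s_j$ and none otherwise. With capacities $(2,1)$, the condition is $s_i\le s_j$. Changing a state reverses two of the first four wires, so the sign is $\pm(-1)^\tau=\pm(-1)^{s_i+s_j}$.

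\emph{Bridge.} Given ports $i<j$, insert two further ports $k<l$ just before $j$. Link $i$ to $k$ and $l$ to $j$, and put a ring with an extra node on $\{k,l\}$. Summing over the common state of $k$ and $l$ gives
\[
\pm T\begin{pmatrix}1&0\\0&-1\end{pmatrix}T=\pm\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
So the bridge imposes $s_i=s_j$ with sign $\pm(-1)^{s_i}$. It uses no slot of $i$ or $j$.

\begin{theorem}\label{hard}
Computing $m(A,B)$ for tables with three rows, written in unary, is \#P-hard.
\end{theorem}
\begin{proof}
Counting the independent sets of a planar bipartite graph $G$ is \#P-hard \cite{Vad}. We may assume that $G$ has no isolated vertices. Let $V_1,V_2$ be its parts. Independent sets correspond to the functions $s:V_1\cup V_2\to\{0,1\}$ with $s(v)\ge s(w)$ on every edge $vw$ with $v\in V_1$. The set corresponding to $s$ consists of the $v\in V_1$ with $s(v)=0$ and the $w\in V_2$ with $s(w)=1$.

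Construct a straight-line plane drawing of $G$ in polynomial time \cite{FPP}, and shear it so that the vertices have distinct abscissae. Draw four vertical lines between each two consecutive abscissae. Join these lines alternately above and below the drawing, to form one simple curve dividing the plane into two sides. Put a port at each crossing of the curve with an edge, and order the ports along the curve.

All vertices lie on the same side, which we call the second. The pieces of the drawing on the first side form a noncrossing perfect matching of the ports. Replace each by a bridge. The pieces on the second side form a noncrossing partition of the ports. They are the stars at the vertices, together with segments, at least one from every edge. For each edge choose one such segment and replace it by the required inequality. Replace all other pieces on the second side by rings. The new sites are inserted next to the ports they serve, so the result is a network of polynomial size.

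By Lemma \ref{value} and the computations above, its value is
\[
\pm\sum_s\prod_v(-1)^{n_vs(v)}.
\]
The sum runs over the functions $s$ just described, and the integers $n_v$ are read from the gadgets. Add an extra node to the ring at $v$ whenever $n_v$ is odd. The absolute value of the network is now the number of independent sets of $G$. Proposition \ref{fold} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{dichotomy}}\label{dichotomyproof}

If $d=0$, every standard module is irreducible. In type $A$ with $d=1$, the group $W_\lambda$ is a product of symmetric groups, and $I$ has corank at most one in each factor. So $Q_{CD}$ is a product of Kazhdan--Lusztig polynomials of Grassmannians. By \cite{LS}, each is the generating function of monotone labelings of the edges of an explicit rooted tree, with prescribed bounds at the leaves. The tree and the bounds have size $O(n)$, so the sum can be evaluated from the leaves inward in polynomial time. This proves (i), and (iii) is Corollary \ref{bounded}.

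For (ii), let $A,B$ be tables with three rows and row sums $(n_1,n_2,n_3)$. In the tables used above we may take all $n_i\ge2$, by increasing $t$ in Corollary \ref{interpolation}. Put $n=n_1+n_2+n_3$. The elements $w^A,w^B\in S_n$ are longest in their cosets $W_Iw^A$ and $W_Iw^B$. By Proposition \ref{blocks},
\[
m(A,B)=[M(w^A\rho,\eta):L(w^B\rho,\eta)]
\]
for $\mf{sl}_n$, where $\eta$ has $\Theta=I$ and hence corank two. Theorem \ref{hard} gives (ii) in type $A$.

In type $B_n$, $C_n$ or $D_n$, let $W_\Theta$ be the stabilizer of the weight $\varpi=(1^{n_1+n_3},0^{n_2})$. It has corank one. Let $W_K=S_n$, and let $z$ be the shortest element with $z\varpi=(1^{n_1},0^{n_2},(-1)^{n_3})$. Then $z$ is shortest in $W_KzW_\Theta$, and $K\cap z(\Theta)=I$. Form $v_0$ as in the proof of Theorem \ref{product}, with $J=\Theta$. If $u\in W_K$ is longest in $uW_I$, then $uzv_0$ is longest in $uzW_\Theta$. Since $zv_0$ is shortest in $W_Kzv_0$, the defining recursion for Kazhdan--Lusztig polynomials gives $h_{uzv_0,u'zv_0}=h_{u,u'}$. Take $u=(w^A)^{-1}$ and $u'=(w^B)^{-1}$, and use $h_{x,y}=h_{x^{-1},y^{-1}}$. This exhibits $m(A,B)$ as a multiplicity for $\Theta$ at the infinitesimal character of $\rho$. \qed

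\appendix
\section{Cluster preliminaries}\label{app}

\subsection{Matrices}

For a generic $c\times r$ matrix, let $D_{ij}$ be the largest minor on consecutive rows and columns with southeast corner $(i,j)$. Put $D_{0j}=D_{i0}=1$. The $D_{ij}$ form the initial cluster, and those with $i=c$ or $j=r$ are frozen. The \emph{exchange ratio} at a mutable variable is the quotient of the two monomials in its exchange relation. At $D_{ij}$ it is
\[
\frac{D_{i-1,j-1}\,D_{i,j+1}\,D_{i+1,j}}{D_{i,j-1}\,D_{i-1,j}\,D_{i+1,j+1}}.
\]

\begin{theorem}\label{kkko}
Every monomial in the variables of one cluster, frozen variables included, is one of the polynomials $b_B$ of \eqref{basis}.
\end{theorem}

This combines three published results. The $b_B$ are the specializations at $q=1$ of the dual canonical basis of quantum matrices \cite{Bru}. Quantum matrices form a quantum unipotent coordinate ring, with the cluster structure above \cite{GLS}. The cluster monomials of such a ring belong to its dual canonical basis \cite{KKKO}.

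\subsection{Polygons}

Suppose that mutable variables $P_l$, for $l_0<l<l_1$, span a linearly oriented path in a seed, with exchange ratios
\[
\frac{P_{l+1}E_l}{P_{l-1}E_{l+1}}.
\]
Assume that $P_{l_0}$ and $P_{l_1}$ are variables off the path, and that the $E_l$ are Laurent monomials in variables off the path, with exponents in $\{-1,0,1\}$. Put $e=l_1-l_0$. For the polygon with vertices $\infty,l_0,\dots,l_1$, define
\[
p_{j\infty}=P_j,\qquad p_{jk}=P_jP_k\sum_{l=j+1}^k\frac{E_l}{P_{l-1}P_l}\quad(j<k).
\]

\begin{proposition}\label{polygon}
Fix a triangulation of this polygon.
\begin{enumerate}[label=(\roman*)]
\item After $O(e)$ mutations on the path, its variables become the $p_{jk}$ attached to the diagonals, each multiplied by a Laurent monomial in the variables off the path with exponents $O(e^2)$.
\item Each $P_l$ is a Laurent polynomial in the $p_{jk}$ attached to the sides and diagonals, with exponents in $\{-1,0,1\}$.
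\item If $P_{l_0}$, $P_{l_1}$ and the $E_l$ are distinct variables, no correcting monomials occur. The quiver changes by replacing the oriented three-cycles of the triangles at $\infty$ with those of the new triangles.
\end{enumerate}
\end{proposition}
\begin{proof}
The $p_{jk}$ are the $2\times2$ minors of the vectors $P_j\bigl(1,\sum_{l\le j}E_l/(P_{l-1}P_l)\bigr)$ and $(0,1)$, so they satisfy the Ptolemy relations. In the situation of (iii), this is the usual polygon model of type $A$ \cite[\S12.2]{FZ2}. Part (ii) is the expansion formula of \cite{Sch}. For (i) we use \cite[Cor.~6.3]{FZ4}. It writes each cluster variable as a monomial in the $P_l$, times its $F$-polynomial evaluated at the exchange ratios, divided by a tropical evaluation of that polynomial. Only the last factor depends on the choice of coefficients. Its exponents obey the stated bound, because $F$-polynomials of type $A$ have degree at most one in each variable.
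\end{proof}

\begin{thebibliography}{KKKO18}
\bibitem[Bac97]{Bac} E.~Backelin, \emph{Representation of the category $\mc O$ in Whittaker categories}, Internat. Math. Res. Notices (1997), no.~4, 153--172.
\bibitem[BB81]{BB} A.~Beilinson and J.~Bernstein, \emph{Localisation de $\mf g$-modules}, C. R. Acad. Sci. Paris \textbf{292} (1981), 15--18.
\bibitem[BK81]{BK} J.-L.~Brylinski and M.~Kashiwara, \emph{Kazhdan--Lusztig conjecture and holonomic systems}, Invent. Math. \textbf{64} (1981), 387--410.
\bibitem[Bru06]{Bru} J.~Brundan, \emph{Dual canonical bases and Kazhdan--Lusztig polynomials}, J. Algebra \textbf{306} (2006), 17--46.
\bibitem[CM26]{Margins} \emph{A complexity dichotomy for counting matrices with prescribed margins}, arXiv:2612.34544.
\bibitem[Cur85]{Cur} C.~W.~Curtis, \emph{On Lusztig's isomorphism theorem for Hecke algebras}, J. Algebra \textbf{92} (1985), 348--365.
\bibitem[Dye93]{Dyer} M.~Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. \textbf{89} (1993), 91--115.
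\bibitem[ER24]{ER} J.~N.~Eberhardt and A.~Romanov, \emph{Two proofs of a Jantzen conjecture for Whittaker modules}, arXiv:2407.16330.
\bibitem[FPP90]{FPP} H.~de Fraysseix, J.~Pach and R.~Pollack, \emph{How to draw a planar graph on a grid}, Combinatorica \textbf{10} (1990), 41--51.
\bibitem[FZ03]{FZ2} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. \textbf{154} (2003), 63--121.
\bibitem[FZ07]{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.
\bibitem[GLS13]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Cluster structures on quantum coordinate rings}, Selecta Math. \textbf{19} (2013), 337--397.
\bibitem[GP00]{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem[HL10]{HL} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010), 265--341.
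\bibitem[How80]{How} R.~B.~Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. \textbf{21} (1980), 62--80.
\bibitem[KKKO18]{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 349--426.
\bibitem[KL79]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.
\bibitem[LS81]{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Polyn\^omes de Kazhdan \& Lusztig pour les grassmanniennes}, Ast\'erisque \textbf{87--88} (1981), 249--266.
\bibitem[L\"ub16]{Lub} F.~L\"ubeck, \emph{Computation of Kazhdan--Lusztig polynomials and some applications to finite groups}, arXiv:1610.07055.
\bibitem[McD85]{McD} E.~McDowell, \emph{On modules induced from Whittaker modules}, J. Algebra \textbf{96} (1985), 161--177.
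\bibitem[MS97]{MS} D.~Mili\v{c}i\'{c} and W.~Soergel, \emph{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. \textbf{72} (1997), 503--520.
\bibitem[Nar06]{Nar} H.~Narayanan, \emph{On the complexity of computing Kostka numbers and Littlewood--Richardson coefficients}, J. Algebraic Combin. \textbf{24} (2006), 347--354.
\bibitem[Rom18]{Rom} A.~Romanov, \emph{A Kazhdan--Lusztig algorithm for Whittaker modules}, arXiv:1809.03622.
\bibitem[Sch08]{Sch} R.~Schiffler, \emph{A cluster expansion formula ($A_n$ case)}, Electron. J. Combin. \textbf{15} (2008), R64.
\bibitem[Soe90]{Soe} W.~Soergel, \emph{Kategorie $\mc O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.
\bibitem[SS13]{SS} L.~Scott and T.~Sprowl, \emph{Computing individual Kazhdan--Lusztig basis elements}, arXiv:1309.7265.
\bibitem[Vad01]{Vad} S.~Vadhan, \emph{The complexity of counting in sparse, regular, and planar graphs}, SIAM J. Comput. \textbf{31} (2001), 398--427.
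\bibitem[Val79]{Val} L.~G.~Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. \textbf{8} (1979), 410--421.
\bibitem[Zha21]{Zhao} Q.~Zhao, \emph{Kazhdan--Lusztig algorithm for Whittaker modules with arbitrary infinitesimal characters}, arXiv:2112.07132.
\end{thebibliography}
\end{document}
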